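\documentclass[oneside]{amsart}
\usepackage{amsthm}
\usepackage{amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{assume}{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\uc}[1]{\mathcal{U}(#1)}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Int}{int}

\begin{document}

\title[An elementary proof of uniqueness for Maxwell's equations]
{An elementary proof of uniqueness for anisotropic Maxwell's equations
with piecewise Lipschitz coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ball, Capdeboscq and Tsering-Xiao proved that the time-harmonic Maxwell
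scattering problem has at most one solution when the permittivity and the
permeability are matrix-valued and piecewise Lipschitz on a suitable countable
family of $C^0$ domains. Their proof depends on a quantitative unique
continuation theorem of Nguyen and Wang. We give a short proof of the same
statement which quotes no unique continuation theorem and no Carleman
estimate. Its analytic part comes from one pointwise identity, and its
geometric part from the connectedness of a cylinder. Beyond basic analysis, we
use only Rellich's lemma for the Helmholtz equation.
\end{abstract}
\maketitle

\section{Introduction}

Let an electromagnetic wave $(\bE^i,\bH^i)$ of frequency
$\omega\in\R\setminus\{0\}$ travel through a vacuum of permittivity
$\varepsilon_0>0$ and permeability $\mu_0>0$, and meet a bounded anisotropic
body. The total fields $\bE$ and $\bH$ are sought in
$H_{\rm loc}({\rm curl};\R^3)$, the space of complex vector fields which are
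locally square integrable together with their curl. They solve
\begin{equation}\label{eq:maxwell}
\nabla\wedge\bE=\ii\omega\mu_0\,\mu(x)\bH,\qquad
\nabla\wedge\bH=-\ii\omega\varepsilon_0\,\varepsilon(x)\bE
\end{equation}
in $\R^3$, and $(\bE-\bE^i,\bH-\bH^i)$ is required to be outgoing. As far as
uniqueness is concerned, linearity lets us take $\bE^i=\bH^i=0$. The
Silver--M\"uller radiation condition then reads
\begin{equation}\label{eq:radiation}
\lim_{r\to\infty}\ \sup_{|\theta|=1}\
r\,\bigl|\bH(r\theta)\wedge\theta-\bE(r\theta)\bigr|=0 .
\end{equation}

Our hypotheses on the medium are those of \cite{BCT}. The coefficients
$\varepsilon$ and $\mu$ are measurable, with values in the real symmetric
$3\times3$ matrices. For some $0<\alpha\le\beta<\infty$, the bounds
\begin{equation}\label{eq:elliptic}
\alpha|\xi|^2\le A(x)\xi\cdot\xi\le\beta|\xi|^2
\qquad\text{for all }\xi\in\R^3\text{ and a.e. }x\in\R^3
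\end{equation}
hold with $A=\varepsilon$ and with $A=\mu$. The body is a bounded open set
$\Omega$, built from disjoint domains (connected open sets) $\Omega_i$,
$i\in I\subset\mathbb N$, of class $C^0$:
\begin{equation}\label{eq:body}
\Omega=\Int\Bigl(\,\bigcup_{i\in I}\bar\Omega_i\Bigr),\qquad
\varepsilon=\mu=\mathbf I_3\ \text{ in }\R^3\setminus\Omega .
\end{equation}
Call a real symmetric matrix field $A$ \emph{regular} if it belongs to
$W^{1,\infty}(\R^3)^{3\times3}$ and satisfies \eqref{eq:elliptic}. For each
$i\in I$ we are given regular fields $\varepsilon_i$ and $\mu_i$ such that
\begin{equation}\label{eq:pieces}
\varepsilon=\varepsilon_i\quad\text{and}\quad\mu=\mu_i
\qquad\text{a.e. in }\Omega_i .
\end{equation}
Their Lipschitz constants need not be bounded uniformly in $i$.

For $J\subset I$, put $\Omega_J=\Int\bigl(\bigcup_{j\in J}\bar\Omega_j\bigr)$,
and let $\uc{\Omega_J}$ be the unbounded component of
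$\R^3\setminus\bar\Omega_J$. In particular $\uc{\Omega_\emptyset}=\R^3$.

\begin{assume}\label{ass}
For every non-empty $J\subset I$ one can find $j\in J$, a point
$x_0\in\partial\uc{\Omega_J}$ and $\delta>0$ with
$B(x_0,\delta)\cap\partial\uc{\Omega_J}\subset\partial\Omega_j$.
\end{assume}

This condition restricts only infinite families; see \cite[Section~1]{BCT},
where examples are also given.

\section{Main result}

We give a new proof of the following result, which is
\cite[Theorem~2]{BCT}.

\begin{thm}\label{thm:main}
Let \eqref{eq:elliptic}--\eqref{eq:pieces} and Assumption~\ref{ass} hold, and
let $\omega\ne0$. If $\bE,\bH\in H_{\rm loc}({\rm curl};\R^3)$ satisfy
\eqref{eq:maxwell} in $\R^3$ and \eqref{eq:radiation}, then $\bE=\bH=0$.
\end{thm}

The analytic difficulty is unique continuation for Lipschitz matrix
coefficients. It cannot be avoided by a soft argument, since Demchenko
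\cite{Dem} found a non-zero compactly supported solution with coefficients in
every H\"older class of exponent less than one. In \cite{BCT}, and in the later
variant of Liu, Rondi and Xiao \cite{LRX}, unique continuation is taken from
Nguyen and Wang \cite{NW}. These authors pass to a second order system, apply a
Carleman estimate with a divergence term, and derive a three-ball inequality
and a minimal vanishing rate. Earlier, Eller and Yamamoto \cite{EY} treated
$C^1$ coefficients by viewing \eqref{eq:maxwell} as two div--curl systems and
adapting Calder\'on's technique to overdetermined systems. For differential
forms and a single Lipschitz metric, strong unique continuation goes back to
Aronszajn, Krzywicki and Szarski \cite{AKS}.

We simplify both halves of the known proof. First, we replace \cite{NW} by the
direct computation of Section~\ref{sec:lip}. It stays with the first order
equations, and needs no singular weight, three-ball inequality, symbolic
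calculus or change of coordinates. Second, the proof in \cite{BCT} crosses an
interface at an auxiliary point, located by following a family of line
segments. This construction is unnecessary: by connectedness, the point $x_0$
of Assumption~\ref{ass} already works.

From \cite{BCT} we keep the choice of the set $J$ below, and the observation
that the coefficients may be altered wherever the fields vanish. The div--curl
viewpoint is that of \cite{EY}. The quadratic weight on a thin layer, and the
cut-off argument which goes with it, are classical; see \cite{Nir}, and
\cite[Chapter~8]{BW} for Dirac operators with smooth coefficients.

The boundary regularity is understood as follows.

\begin{defn}\label{def:C0}
A bounded domain $W$ is of class $C^0$ if each $x_0\in\partial W$ is the centre
of a ball $B$, and the origin of orthogonal coordinates $x=(x',x_3)$, in which
$W\cap B=\{x\in B: x_3>f(x')\}$ for some continuous $f:\R^2\to\R$.
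\end{defn}

By Fubini's theorem the boundary of such a domain is a null set. From now on
we write $\bu=(\bE,\bH)$.

The one result that we quote is Rellich's lemma \cite[Chapter~2]{CK}:
\emph{if $k>0$, if $w$ is a $C^2$ solution of $\Delta w+k^2w=0$ in
$\{|x|>R\}$, and if $\int_{|x|=r}|w|^2\,dS\to0$ as $r\to\infty$, then $w=0$.}
For completeness we recall how it applies here.

\begin{lem}\label{lem:far}
Under the hypotheses of Theorem~\ref{thm:main}, $\bu$ vanishes outside a ball.
\end{lem}

\begin{proof}
Let $\Omega\subset B(0,R)$. For $|x|>R$ the components of $\bu$ solve the
Helmholtz equation with $k^2=\omega^2\varepsilon_0\mu_0$, and so are smooth. In
$\R^3$, the function
$\dv(\bE\wedge\bar\bH)=\ii\omega(\mu_0\,\mu\bH\cdot\bar\bH
-\varepsilon_0\,\varepsilon\bE\cdot\bar\bE)$
is purely imaginary. Hence $\Re(\bE\wedge\bar\bH)$ has zero flux through
$\{|x|=r\}$ for $r>R$, and with $\theta=x/|x|$,
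\[
\int_{|x|=r}\bigl(|\bE|^2+|\bH\wedge\theta|^2\bigr)\,dS
=\int_{|x|=r}|\bH\wedge\theta-\bE|^2\,dS\longrightarrow0
\]
by \eqref{eq:radiation}. Rellich's lemma gives $\bE=0$, and then $\bH=0$, for
$|x|>R$.
\end{proof}

We also need the following qualitative case of the theorem of \cite{NW}. It is
proved from scratch in Section~\ref{sec:lip}.

\begin{thm}\label{thm:ucp}
Let $V\subset\R^3$ be a domain, and let $\bu\in L^2_{\rm loc}(V)^6$ solve
\eqref{eq:maxwell} in $V$, with $\omega\neq0$ and with regular coefficients.
If $\bu$ vanishes on a non-empty open subset of $V$, then $\bu=0$ in $V$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $J$ be the set of $i\in I$ for which $\bu$ is not a.e. zero in $\Omega_i$,
and let $U=\uc{\Omega_J}$. Note that $U\cap\bar\Omega_j=\emptyset$ for
$j\in J$. We show that $\bu=0$ in $U$, and then that $J=\emptyset$, so that
$U=\R^3$.

\emph{Step 1.} Almost every point of $U$ lies either outside $\Omega$, or in
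some $\Omega_i$ on which $\bu=0$. So in $U$ the field $\bu$ solves
\eqref{eq:maxwell} with both coefficients replaced by $\mathbf I_3$. By
Lemma~\ref{lem:far} and Theorem~\ref{thm:ucp}, $\bu=0$ in $U$.

\emph{Step 2.} Suppose that $J\ne\emptyset$. Take $j$, $x_0$, $\delta$ from
Assumption~\ref{ass}, and $B$, $f$ from Definition~\ref{def:C0} for $\Omega_j$
at $x_0$. For small $s>0$, the open neighbourhood
\[
N=\{(x',f(x')+t):\ |x'|<s,\ |t|<s\}
\]
of $x_0$ lies in $B\cap B(x_0,\delta)$. The open set
$N^-=N\setminus\bar\Omega_j$ is the part of $N$ where $t<0$. Both $N$ and $N^-$
are connected, being continuous images of cylinders. Now $N^-$ meets $U$,
because $x_0\in\partial U$ and $U\cap\bar\Omega_j=\emptyset$. It does not meet
$\partial U$, because $N\cap\partial U\subset\partial\Omega_j$. Therefore
$N^-\subset U$, and $\bu=0$ in $N^-$.

The domain $V=N\cup\Omega_j$ is contained in $N^-\cup\bar\Omega_j$, so in $V$
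the field $\bu$ solves \eqref{eq:maxwell} with the coefficients
$\varepsilon_j$, $\mu_j$. Theorem~\ref{thm:ucp} gives $\bu=0$ in $V$, which
contradicts $j\in J$.
\end{proof}

\section{The case of a medium with Lipschitz coefficients}\label{sec:lip}

It remains to prove Theorem~\ref{thm:ucp}. In this section $\|\cdot\|$ is the
norm of $L^2(\R^3)$, and repeated indices are summed. Given a regular matrix
field $A$ and a vector field $b\in W^{1,\infty}(\R^3;\R^3)$, we write
$\partial_b=b\cdot\nabla$ and
\[
P_Av=\bigl(\nabla\wedge v,\ \dv(Av)\bigr),\qquad
L_bv=A\bigl((\nabla\wedge v)\wedge b\bigr)+\dv(Av)\,b .
\]
Thus $|L_bv|\le C|P_Av|$. The reason for this combination is that
$L_bv\cdot\partial_bv$ is non-negative, up to a divergence and lower order
terms.

\begin{lem}\label{lem:key}
There is a constant $C=C(A,b)$ such that, for all $v\in H^1(\R^3;\R^3)$,
\begin{equation}\label{eq:key}
\alpha\|\partial_bv\|^2\le\int L_bv\cdot\partial_bv\,dx+C\|v\|\,\|\nabla v\| .
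\end{equation}
\end{lem}

\begin{proof}
By density we may take $v\in C_c^\infty$. Since
$((\nabla\wedge v)\wedge b)_j=\partial_bv_j-b_k\partial_jv_k$,
\begin{align*}
L_bv\cdot\partial_bv=A\partial_bv\cdot\partial_bv
&+A_{jl}b_kb_m\bigl[\partial_jv_l\,\partial_mv_k
 -\partial_mv_l\,\partial_jv_k\bigr]\\
&+(\partial_jA_{jl})\,v_l\,(b\cdot\partial_bv).
\end{align*}
The square bracket equals
$\partial_j(v_l\partial_mv_k)-\partial_m(v_l\partial_jv_k)$, and its
coefficient is Lipschitz. One integration by parts gives \eqref{eq:key}.
\end{proof}

Summing \eqref{eq:key} over $b=e_1,e_2,e_3$ and dividing by $\|\nabla v\|$, we
recover the Friedrichs--Gaffney inequality
\begin{equation}\label{eq:gaffney}
\|\nabla v\|\le C\bigl(\|P_Av\|+\|v\|\bigr).
\end{equation}
By Friedrichs' mollifier argument, it follows that \emph{$w\in H^1$ whenever
$w$ and $P_Aw$ are in $L^2(\R^3)$.} Indeed, let $w^h=\rho_h*w$, where $\rho_h$
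is a standard mollifier. Then $\nabla\wedge w^h=\rho_h*(\nabla\wedge w)$, while
$\dv(Aw^h)-\rho_h*\dv(Aw)$ equals
\[
(\partial_jA_{jl})(x)\,w^h_l(x)
+\int\partial_j\rho_h(x-y)\bigl(A_{jl}(x)-A_{jl}(y)\bigr)w_l(y)\,dy .
\]
This has norm at most $C\|w\|$, as $\int|z|\,|\nabla\rho_h(z)|\,dz$ does not
depend on $h$. So \eqref{eq:gaffney} bounds $w^h$ in $H^1$ as $h\to0$.

A second choice of $b$ in \eqref{eq:key} yields a Carleman estimate.

\begin{prop}\label{prop:carleman}
Let $A$ be regular and $r>0$. There are $\eta_0,C>0$, depending only on $A$ and
$r$, with the following property. Let $0<\eta\le\eta_0$, $\tau\ge1/\eta$ and
$\psi(x)=r+\eta-|x|$. If $w$ and $P_Aw$ are in $L^2(\R^3)$, and $w$ is
supported in the shell $\{r\le|x|\le r+\eta\}$, then
\begin{equation}\label{eq:carleman}
\tau\,\|e^{\tau\psi^2}w\|^2\le C\,\|e^{\tau\psi^2}P_Aw\|^2 .
\end{equation}
\end{prop}

\begin{proof}
As $A$ is real, we may assume that $w$ is real. Put $v=e^{\tau\psi^2}w$, which
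belongs to $H^1$, and $F=\|e^{\tau\psi^2}P_Aw\|$. The bounded Lipschitz
functions
\[
n=-\frac{x}{\max(|x|,r)},\qquad b=An,\qquad\gamma=An\cdot n
\]
do not depend on $\eta$ or $\tau$, and neither do the constants $C$ below. In
the shell we have $0\le\psi\le\eta$, $\nabla\psi=n$ and
$\partial_b\psi=\gamma\ge\alpha$. The product rule gives
\begin{equation}\label{eq:product}
P_Av=e^{\tau\psi^2}P_Aw+2\tau\psi\,(n\wedge v,\ b\cdot v).
\end{equation}
By \eqref{eq:gaffney} and $\tau\eta\ge1$, it follows that
\begin{equation}\label{eq:one}
\|\nabla v\|\le C\bigl(F+\tau\eta\|v\|\bigr).
\end{equation}
Since $A\bigl((n\wedge v)\wedge b\bigr)=\gamma Av-(b\cdot v)\,b$, it also
follows from \eqref{eq:product} that
\begin{equation}\label{eq:two}
L_bv=e^{\tau\psi^2}L_bw+2\tau\psi\gamma\,Av .
\end{equation}
By the symmetry of $A$ and an integration by parts,
\begin{equation}\label{eq:three}
\begin{split}
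\int2\psi\gamma\,Av\cdot\partial_bv\,dx
&=-\int\gamma^2Av\cdot v\,dx
  -\int\psi\,\partial_m(\gamma b_mA_{jl})\,v_jv_l\,dx\\
&\le(-\alpha^3+C\eta)\|v\|^2 .
\end{split}
\end{equation}
Inserting \eqref{eq:one}--\eqref{eq:three} in \eqref{eq:key}, we obtain
\[
\alpha\|\partial_bv\|^2+\alpha^3\tau\|v\|^2
\le CF\bigl(\|\partial_bv\|+\|v\|\bigr)+C\tau\eta\|v\|^2 .
\]
Young's inequality and $\tau\eta\ge1$ reduce this to
$\alpha^3\tau\|v\|^2\le C_1\bigl(F^2+\tau\eta\|v\|^2\bigr)$, with
$C_1=C_1(A,r)$. Taking $\eta_0=\alpha^3/(2C_1)$ gives \eqref{eq:carleman}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ucp}]
Let $Z\neq\emptyset$ be the largest open subset of $V$ on which $\bu=0$ a.e.,
and suppose that $Z\ne V$. As $V$ is connected, it contains a point of
$\partial Z$. If $y\in Z$ is close enough to that point, then the largest ball
$B(y,r)$ contained in $Z$ has its closure in $V$. Take $y$ as the origin.

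Fix $\eta>0$ so small that $B(0,r+\eta)\subset V$ and that
Proposition~\ref{prop:carleman} applies to both of the regular coefficients,
which we denote by $\varepsilon$ and $\mu$. Let
$\chi\in C_c^\infty(B(0,r+\eta))$ equal $1$ on $B'=B(0,r+\eta/2)$. Then
$\chi\bu$ is supported in the shell. Since $\omega\ne0$, taking the divergence
of \eqref{eq:maxwell} gives $\dv(\varepsilon\bE)=\dv(\mu\bH)=0$, whence
\[
|P_\varepsilon(\chi\bE)|+|P_\mu(\chi\bH)|
\le C\bigl(|\chi\bu|+|\nabla\chi|\,|\bu|\bigr).
\]
Apply \eqref{eq:carleman} to $\chi\bE$ with $A=\varepsilon$ and to $\chi\bH$
with $A=\mu$, and add. With $C$ independent of $\tau$, this gives
\[
(\tau-C)\int e^{2\tau\psi^2}|\chi\bu|^2\,dx
\le C\int e^{2\tau\psi^2}|\nabla\chi|^2|\bu|^2\,dx .
\]
We have $\psi\ge\eta/2$ on $B'$, and $0\le\psi\le\eta/2$ wherever
$\nabla\chi\ne0$. Hence, for all large $\tau$,
\[
(\tau-C)\int_{B'}|\bu|^2\,dx\le C\int|\nabla\chi|^2|\bu|^2\,dx .
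\]
Letting $\tau\to\infty$ shows that $B'\subset Z$, contrary to the maximality
of $r$.
\end{proof}

\begin{rem}
The $C^0$ hypothesis was used only through two of its consequences: each
$\partial\Omega_i$ is a null set, and each of its points has arbitrarily small
connected open neighbourhoods $N$ for which $N\setminus\bar\Omega_i$ is
connected. Theorem~\ref{thm:main} therefore holds, with the same proof, for all
sub-domains with these two properties, whether or not their boundaries are
locally graphs.
\end{rem}

\end{document}
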